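\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{sumthm}[thm]{Summary Theorem}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dfd}{\mathrm{D}_{\mathrm{fd}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
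\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{Localization of wrapped Fukaya categories via periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Viterbo restriction functor from the wrapped Fukaya category of a Weinstein manifold to that of a Weinstein subdomain, with no assumption on the cobordism between them. We show that it is a Verdier localization up to direct summands when the subdomain is a neighborhood of any Lagrangian sphere of dimension at least two. The same holds for Lagrangian complex projective spaces, for Milnor fibers of simple singularities of dimension at least three, and for every subdomain whose wrapped Floer cohomology is finitely generated over a single class in symplectic cohomology.

These results follow from a criterion for a homological epimorphism of dg algebras to have a compactly generated kernel. The criterion also applies to spherical objects and $\bP$-objects on smooth projective varieties.
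\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An inclusion of Liouville domains $U \subset X$ induces a \emph{Viterbo restriction functor}
$$V : \Perf \cW(X) \to \Perf \cW(U)$$
between wrapped Fukaya categories \cite{AS,GPS,Sy}, at least when both domains are Weinstein. It behaves like restriction of coherent sheaves to an open subset, so it is natural to ask whether it is a Verdier localization. Ganatra, Pardon, and Shende \cite{GPS} proved that it is when the cobordism $X \setminus U$ is Weinstein as well. Without this hypothesis, Sylvan \cite{Sy} proved that $V$ is a \emph{homological epimorphism}, meaning that it becomes a localization on the categories of all modules. The two conclusions differ by an instance of the telescope problem: one needs the kernel on modules to be generated by compact objects. For general homological epimorphisms this fails \cite{Ke94}.

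The basic case is a neighborhood $U = D^*L$ of a closed exact Lagrangian. Here the hypothesis on the cobordism is the \emph{regularity} of $L$ in the sense of Eliashberg, Ganatra, and Lazarev \cite{EGL}, and there is no general method for verifying it, even for spheres. In this paper we prove the localization statement for spheres, and for several other classes of subdomains, without any such hypothesis. Throughout, a ``localization'' is understood up to direct summands (Definition \ref{def:localization}).

\begin{sumthm}[Viterbo restriction is a localization] \label{sumthm:viterbo}
Let $U \subset X$ be a Liouville subdomain, where $U$ and $X$ are each Weinstein, with brane data as in Section \ref{sect:fukaya}. Assume that one of the following holds:
\begin{enumerate}
\item $U$ is a neighborhood of a closed, simply connected Lagrangian whose cohomology ring is generated by one element, such as $S^n$ or $\bC\bP^m$;
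\item $U$ is the Milnor fiber of a simple singularity of complex dimension at least $3$, and the coefficient field is $\bC$;
\item the wrapped Floer cohomology groups of $U$ are finitely generated over $k[t]$ for some homogeneous class $t \in SH^*(U)$.
\end{enumerate}
Then $V$ is a localization (Theorem \ref{thm:viterbo}). An object of $\Perf\cW(U)$ is the restriction of an object of $\Perf \cW(X)$ if and only if its class in $K_0$ is a restriction (Corollary \ref{cor:lifting}).
\end{sumthm}

For a regular Lagrangian, a cotangent fiber extends to a Lagrangian disk in $X$. The last assertion is an algebraic version of this fact: in case (1), the only obstruction to extending the fiber as an object lies in $K_0$.

The symplectic geometry enters only through known structural results, which we list in Section \ref{sect:fukaya}. The new ingredient is algebraic. We call a smooth dg algebra $B$ \emph{periodic at infinity} if its cohomology is finite over one central element, or if its cohomology is bounded above and every perfect module is isomorphic to a nontrivial shift of itself modulo finite dimensional modules (Definition \ref{def:periodic}).

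\begin{sumthm}[Compact generation] \label{sumthm:algebra}
Let $A$ be a smooth Calabi-Yau dg algebra which receives a homological epimorphism from a smooth and proper dg algebra. Then every homological epimorphism from $A$ to a dg algebra which is periodic at infinity is a localization (Corollary \ref{cor:CY}).

Similarly, if $E$ is a spherical object or a $\bP$-object on a smooth projective variety $Z$ of dimension at least two, then $\RHom(E,-)$ is a localization from $\D^b(Z)$ to the derived category of finite dimensional dg modules over $\Ext^*(E,E)$ (Theorem \ref{thm:spherical}).
\end{sumthm}

The idea is as follows. Let $F$ be a perfect $A$-module, with image $M$ over $B$. Periodicity gives a triangle $M \to E \to M[N+1]$ in which $E$ is finite dimensional and $N$ is as large as we like. The Calabi-Yau property lifts both arrows to $A$. If the lifted composition $F \to E \to F[N+1]$ vanishes, its totalization is a compact object of the kernel. Although $\Hom^*(F,F)$ is usually unbounded, we show that the morphisms which factor through finite dimensional modules span a finite dimensional space (Proposition \ref{prop:finiteness}). So the composition does vanish for large $N$.

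The use of periodic self-maps to build compact objects is familiar from the work of Hopkins and Smith \cite{HS}, and we approach compact generation through ideals of morphisms, following Krause \cite{Kr}. On the algebro-geometric side, the closest earlier results concern Huybrechts' question of whether a spherical object has a nonzero orthogonal. Bayer answered it for K3 surfaces of Picard rank one \cite[Appendix]{Ou}. Li and Liu \cite{LL} answered it in general, also by using Serre duality to glue objects along the spherical one. Theorem \ref{thm:spherical} identifies the quotient by this orthogonal.

We do not settle the localization question for arbitrary subdomains. Our argument uses periodicity in an essential way, and it says nothing about, for instance, Lagrangian tori of dimension at least two.

\section{Homological epimorphisms} \label{sect:background}

We begin with conventions and some standard facts about smooth dg algebras, and then prove the finiteness statement on which the paper rests.

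We work over a field $k$. Modules are right dg modules and all tensor products are derived. For a dg algebra $A$, we write $\D(A)$ for the derived category, $\Perf(A)$ for its compact objects, and $\Dfd(A)$ for the modules whose total cohomology is finite dimensional. We call the latter \emph{finite dimensional}. Every module has a semifree resolution, and is therefore a filtered homotopy colimit of perfect modules.

A \emph{homological epimorphism} is a functor $V = - \otimes_A P : \D(A) \to \D(B)$, where the bimodule $P$ is perfect over $B$, whose right adjoint $\iota$ is fully faithful. In this case $P$ is a compact generator of $\D(B)$. After replacing $B$ with the Morita equivalent algebra $\REnd_B(P)$, we may assume that $V$ and $\iota$ are extension and restriction of scalars along a homomorphism $A \to B$ with $B \otimes_A B \simeq B$. The functor $V$ identifies $\D(B)$ with $\D(A)/\ker V$. We use the counit to identify $V\iota$ with the identity.

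\begin{defn} \label{def:localization}
Let $\cK = \ker V \cap \Perf(A)$. We say that $V$ is a \emph{localization} if the functor $\Perf(A)/\cK \to \Perf(B)$ is fully faithful and every object of $\Perf(B)$ is a direct summand of an object in its image.
\end{defn}

\subsection{Smoothness and crepancy}

Recall that $A$ is \emph{proper} if $A \in \Dfd(A)$, and \emph{smooth} if it is perfect over $A^e = A^{op} \otimes_k A$. For smooth $A$ we put
$$A^! = \RHom_{A^e}(A,A^e), \qquad \nu_A(Y) = Y \otimes_A A^!.$$
A smooth dg algebra is \emph{Calabi-Yau} if $A^! \simeq A[-n]$ as bimodules for some $n$. These notions are Morita invariant. The next two lemmas are well known; compare \cite{Ke08}.

\begin{lem} \label{lem:duality}
Let $A$ be smooth and $E \in \Dfd(A)$. There is an isomorphism
$$\RHom_A(E,Y) \simeq \nu_A(Y) \otimes_A E^*,$$
natural in $Y \in \D(A)$, where $E^*$ is the $k$-linear dual. In particular $\Dfd(A) \subset \Perf(A)$.
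\end{lem}

\begin{proof}
We have $\RHom_A(E,Y) \simeq \RHom_{A^e}(A,\Hom_k(E,Y))$. Since $E$ is finite dimensional, $\Hom_k(E,Y) \simeq E^* \otimes_k Y$. Since $A$ is a perfect bimodule, $\RHom_{A^e}(A,-)$ is the tensor product with $A^!$ over $A^e$. This gives the formula. Its right side commutes with direct sums in $Y$, so $E$ is compact.
\end{proof}

\begin{lem} \label{lem:base_change}
If $A$ is smooth and $V : \D(A) \to \D(B)$ is a homological epimorphism, then $B$ is smooth and $V \nu_A \iota \simeq \nu_B$.
\end{lem}

\begin{proof}
The diagonal bimodule $B \simeq B \otimes_A A \otimes_A B$ is obtained from $A$ by extension of scalars along $A^e \to B^e$, so it is perfect. Duals of perfect modules commute with extension of scalars, so $B^! \simeq B \otimes_A A^! \otimes_A B$.
\end{proof}

We borrow the following terminology from categorical contractions \cite{KS}.

\begin{defn} \label{def:crepant}
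A homological epimorphism $V$ is \emph{crepant} if the map
\begin{equation} \label{eqn:crepant}
V : \Hom^*_A(\iota E, Y) \to \Hom^*_B(E, VY)
\end{equation}
is bijective for all $E \in \Dfd(B)$ and $Y \in \D(A)$.
\end{defn}

\begin{lem} \label{lem:CY_crepant}
If $A$ is Calabi-Yau, then every homological epimorphism out of $\D(A)$ is crepant.
\end{lem}

\begin{proof}
Under adjunction, the map \eqref{eqn:crepant} is composition with the unit $Y \to \iota V Y$. The cone $Y'$ of the unit satisfies $VY' = 0$. By Lemma \ref{lem:duality},
$$\RHom_A(\iota E, Y') \simeq Y' \otimes_A E^*[-n] \simeq VY' \otimes_B E^*[-n] = 0. \qedhere$$
\end{proof}

\subsection{Morphisms which factor through finite dimensional modules}

For $F,G \in \Perf(A)$, let $J^i(F,G) \subset \Hom_A(F,G[i])$ be the set of morphisms which factor through an object of $\Dfd(A)$. It is a linear subspace, because $\Dfd(A)$ is closed under finite sums. We will need the condition
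\begin{equation} \label{eqn:finiteness}
\sum_{i \in \bZ} \dim_k J^i(F,G) < \infty \quad \text{for all } F,G \in \Perf(A).
\end{equation}
It clearly holds when $A$ is proper. It also holds for a large class of algebras whose cohomology may be infinite dimensional in every degree.

\begin{prop} \label{prop:finiteness}
Let $A$ be Calabi-Yau, and suppose there is a homological epimorphism $q : \D(A_0) \to \D(A)$ with $A_0$ smooth and proper. Then $A$ satisfies \eqref{eqn:finiteness}.
\end{prop}

\begin{proof}
Let $\rho$ be the right adjoint of $q$, and abbreviate $\nu_0 = \nu_{A_0}$. We will approximate $F$ and $G$ by perfect $A_0$-modules, in a way which works for all finite dimensional modules at once.

Write $\rho G$ as a filtered homotopy colimit of perfect modules $G_\alpha$. Then $q\nu_0\rho G$ is the homotopy colimit of the $q \nu_0 G_\alpha$. By Lemma \ref{lem:base_change} it is isomorphic to $\nu_A G \simeq G[-n]$, which is compact. Its identity morphism therefore factors through some $q\nu_0 G_\alpha$. In other words, there are $G_0 \in \Perf(A_0)$ and $g : G_0 \to \rho G$ such that $q\nu_0(g)$ is a split epimorphism.

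For $E \in \Dfd(A)$, Lemma \ref{lem:duality} applied to $A_0$ gives isomorphisms
$$\RHom_{A_0}(\rho E, Y) \simeq \nu_0(Y) \otimes_{A_0} E^* \simeq q\nu_0(Y) \otimes_A E^*,$$
natural in $Y \in \D(A_0)$. It follows that
\begin{equation} \label{eqn:surjective}
g \circ - : \Hom^*_{A_0}(\rho E, G_0) \to \Hom^*_{A_0}(\rho E, \rho G)
\end{equation}
is surjective for every such $E$.

In the same way, because $q \rho F = F$ is compact, there are $F_0 \in \Perf(A_0)$ and $f : F_0 \to \rho F$ such that $q(f)$ is a split epimorphism. The linear map
\begin{equation} \label{eqn:injective}
\Hom^*_A(F,G) \to \Hom^*_{A_0}(F_0,\rho G) \simeq \Hom^*_A(qF_0,G), \qquad \phi \mapsto \rho(\phi) \circ f
\end{equation}
is then injective.

Now suppose $\phi = \beta\alpha$, with $\alpha : F \to E$, $\beta : E \to G[i]$, and $E \in \Dfd(A)$. By \eqref{eqn:surjective} we can write $\rho(\beta) = g[i] \circ \beta_0$. Hence \eqref{eqn:injective} sends $\phi$ into $g \circ \Hom^*_{A_0}(F_0,G_0)$. This space does not depend on $E$ or $i$, and it is finite dimensional because $A_0$ is proper.
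\end{proof}

\section{Periodicity and compact generation} \label{sect:main}

In this section $A$ is smooth and $V : \D(A) \to \D(B)$ is a homological epimorphism. Thus $B$ is smooth, and $\Dfd(B)$ is a thick subcategory of $\Perf(B)$.

A \emph{central element} of degree $-e$ is a natural transformation $t : [e] \to \id$ of functors on the triangulated category $\Perf(B)$ which commutes with the shift up to the sign $(-1)^e$. For example, every homogeneous Hochschild cohomology class gives one. A central element makes $H^*(M) = \Hom^*_B(B,M)$ a module over $k[t]$.

\begin{defn} \label{def:periodic}
A smooth dg algebra $B$ is \emph{periodic at infinity} if at least one of the following holds:
\begin{enumerate}
\item[(P1)] there is a central element $t$ such that $H^*(B)$ is finitely generated over $k[t]$;
\item[(P2)] $H^*(B)$ is bounded above, and for every $M \in \Perf(B)$ there is an $N \neq 0$ such that $M \simeq M[N]$ in $\Perf(B)/\Dfd(B)$.
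\end{enumerate}
\end{defn}

In (P1) we allow $t$ to have degree zero. Replacing $t$ with $t^2$, we always assume that its degree is even, so that no signs appear. Under (P1), all the groups $\Hom^*_B(M,M')$ for perfect $M,M'$ are finitely generated over $k[t]$. Under (P2) they are all bounded above. Indeed, both properties are preserved by cones, shifts, and summands in each variable. In particular the definition is Morita invariant.

\begin{thm} \label{thm:main}
Let $A$ be a smooth dg algebra satisfying \eqref{eqn:finiteness}, and let $V : \D(A) \to \D(B)$ be a crepant homological epimorphism. If $B$ is periodic at infinity, then $V$ is a localization.
\end{thm}

Together with Lemma \ref{lem:CY_crepant} and Proposition \ref{prop:finiteness}, this gives

\begin{cor} \label{cor:CY}
Let $A$ be a Calabi-Yau dg algebra which receives a homological epimorphism from a smooth and proper dg algebra. If $B$ is periodic at infinity, then every homological epimorphism $\D(A) \to \D(B)$ is a localization.
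\end{cor}

\subsection{Reduction to a statement about morphisms}

We call a morphism $\phi$ of perfect $A$-modules \emph{null} if $V(\phi) = 0$. The first lemma is a form of the criterion in \cite{Kr}.

\begin{lem} \label{lem:criterion}
If every composition of two null morphisms factors through an object of $\cK$, then $V$ is a localization.
\end{lem}

\begin{proof}
Let $Y \in \ker V$, and write it as a filtered homotopy colimit of perfect modules $Y_\alpha$. A morphism $y : P \to Y$ with $P$ perfect factors through some $Y_\alpha$. Since $VP$ is compact and the homotopy colimit of the $VY_\alpha$ is zero, the morphism $P \to Y_\beta$ is null for some $\beta \geq \alpha$. Applying the same reasoning to $Y_\beta \to Y$, we see that $y$ factors through a composition of two null morphisms, and hence through an object of $\cK$.

So an object of $\ker V$ which is right orthogonal to $\cK$ receives no nonzero morphism from a perfect module, and must be zero. As the objects of $\cK$ are compact, it follows that $\ker V$ is the localizing subcategory they generate. The localization theorem of Neeman and Thomason \cite{Ne} now says that $\Perf(A)/\cK$ embeds fully faithfully in the compact objects of $\D(A)/\ker V \simeq \D(B)$, and that every compact object is a summand of one in the image.
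\end{proof}

Crepancy lets us ignore finite dimensional errors.

\begin{lem} \label{lem:error}
Suppose that $V$ is crepant. Let $\phi : P \to F$ factor through an object $K \in \Perf(A)$ with $VK \in \Dfd(B)$, and let $\phi' : F \to F'$ be null. Then $\phi'\phi$ factors through an object of $\cK$.
\end{lem}

\begin{proof}
Put $E = VK$, and complete the unit to a triangle
$$K' \to K \to \iota E \to K'[1].$$
The module $\iota E$ is perfect by Lemma \ref{lem:duality}, so $K' \in \cK$. The last arrow vanishes by \eqref{eqn:crepant}, so $K \simeq K' \oplus \iota E$. The composition $\iota E \to F \to F'$ is killed by $V$, so it vanishes, again by \eqref{eqn:crepant}. Thus $\phi'\phi$ factors through $K'$.
\end{proof}

\subsection{Constructing objects of the kernel}

\begin{prop} \label{prop:key}
Under the hypotheses of Theorem \ref{thm:main}, let $\phi : P \to F$ be null. Then there is a morphism $w : F \to G$ in $\Perf(A)$ such that $w\phi = 0$ and $\Cone(Vw) \in \Dfd(B)$.
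\end{prop}

\begin{proof}
Put $M = VF$, and let $c : F \to C$ be the map to the cone of $\phi$. Because $V(\phi) = 0$, there is a morphism $r : VC \to M$ with $r \circ V(c) = \id_M$.

We first describe a construction which depends on auxiliary data: an integer $N$, a triangle
\begin{equation} \label{eqn:triangle}
M[N] \xrightarrow{\ b\ } M' \xrightarrow{\ p\ } E \xrightarrow{\ \delta\ } M[N+1]
\end{equation}
in $\Perf(B)$ with $E$ finite dimensional, and a morphism $a : M \to M'$. By crepancy there is a unique $\tilde\delta : \iota E \to F[N+1]$ with $V(\tilde\delta) = \delta$. By adjunction there is a unique $\tilde a : C \to \iota E$ with $V(\tilde a) = par$. We define the obstruction
$$o(a) = \tilde\delta \circ \tilde a \in J^{N+1}(C,F).$$
For a fixed triangle \eqref{eqn:triangle}, it depends linearly on $a$.

Complete $\tilde \delta$ to a triangle of perfect modules
$$G \xrightarrow{\ g\ } \iota E \xrightarrow{\ \tilde\delta\ } F[N+1] \to G[1].$$
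Comparing its image under $V$ with \eqref{eqn:triangle}, we get an isomorphism $\theta : VG \to M'$ with $p\theta = V(g)$. Suppose that $o(a) = 0$. Then $\tilde a = gu$ for some $u : C \to G$, and we set $w = uc$. We have $w\phi = 0$ because $c\phi = 0$. The morphism $v = \theta \circ V(w) : M \to M'$ satisfies
$$pv = V(guc) = par \circ V(c) = pa,$$
and therefore
\begin{equation} \label{eqn:approximation}
v = a + bh \quad \text{for some } h : M \to M[N].
\end{equation}
It remains to choose the data so that $o(a) = 0$ and every morphism of the form \eqref{eqn:approximation} has a finite dimensional cone.

\smallskip
\noindent\emph{The case} (P2). The integers $N$ for which $M \simeq M[N]$ in $\Perf(B)/\Dfd(B)$ form a nonzero subgroup of $\bZ$. Choose a positive one so large that
$$J^{N+1}(C,F) = 0 \quad \text{and} \quad \Hom_B(M,M[N]) = 0.$$
This is possible by \eqref{eqn:finiteness} and boundedness. Represent the isomorphism by a diagram $M \xrightarrow{a} M' \xleftarrow{b} M[N]$ in which $b$ has a finite dimensional cone $E$. Since $a$ becomes invertible in the quotient and $\Dfd(B)$ is thick, the cone of $a$ is finite dimensional as well. By the choice of $N$ we have $o(a) = 0$ and $h = 0$, so $v = a$.

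\smallskip
\noindent\emph{The case} (P1). Let $t$ have degree $-e$. For $n \geq 1$ we take $N = ne$, $M' = M$, and $b = t^n$. If $e \neq 0$, choose $n$ so large that $J^{N+1}(C,F) = 0$, and take $a = \id_M$. If $e = 0$, choose $n > \dim J^1(C,F)$. By linearity there is then a nonzero polynomial $f$ of degree less than $n$ with $o(f(t)) = 0$, and we take $a = f(t)$.

In either case $o(a) = 0$, and $a = t^j f_0(t)$ with $j < n$ and $f_0(0) \neq 0$. On the finitely generated $k[t]$-module $H^*(M)$, the morphism $v$ induces the $k[t]$-linear map
$$t^j \left( f_0(t) + t^{n-j} h_* \right).$$
The quotient of $H^*(M)$ by its torsion is free of finite rank. On this quotient the expression in parentheses is a nonzero scalar modulo $t$, so its determinant is nonzero. Hence $v$ is invertible on $H^*(M) \otimes_{k[t]} k(t)$. Its kernel and cokernel on $H^*(M)$ are thus finitely generated torsion modules, so $\Cone(v)$ is finite dimensional.
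\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi : P \to F$ and $\phi' : F \to F'$ be null, and choose $w$ as in Proposition \ref{prop:key}. Then $\phi$ factors through $K = \Cone(w)[-1]$, and $VK$ is finite dimensional. By Lemma \ref{lem:error}, $\phi'\phi$ factors through an object of $\cK$. Lemma \ref{lem:criterion} completes the proof.
\end{proof}

\begin{cor} \label{cor:lifting}
Under the hypotheses of Theorem \ref{thm:main} or Corollary \ref{cor:CY}:
\begin{enumerate}
\item an object $M \in \Perf(B)$ is isomorphic to $VF$ for some $F \in \Perf(A)$ if and only if $[M]$ lies in the image of $K_0(\Perf A) \to K_0(\Perf B)$;
\item if $V$ kills no nonzero perfect module, then it is an equivalence.
\end{enumerate}
\end{cor}

\begin{proof}
The objects isomorphic to some $VF$ form a full triangulated subcategory whose summands exhaust $\Perf(B)$. By Thomason's classification \cite{Th}, membership in such a subcategory is detected by the class in $K_0$. This is (1). In (2) we have $\cK = 0$, so $\Perf(A) \to \Perf(B)$ is fully faithful and surjective up to summands, and $\Perf(A)$ is idempotent complete.
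\end{proof}

\section{Lagrangian spheres and spherical objects} \label{sect:applications}

\subsection{Truncated polynomial algebras} \label{sect:truncated}

Fix $m \geq 1$ and $d \geq 2$, and let
$$R = k[x]/(x^{m+1}), \qquad \deg x = d,$$
with zero differential. The $s$-th term of the minimal graded bimodule resolution of $R$ is free on one generator. Its degree is $D_s = j(m+1)d$ if $s = 2j$, and $D_s = j(m+1)d + d$ if $s = 2j+1$. We draw two consequences.

First, $D_s + 2 - s > md$ for $s \geq 3$, so the $s$-th Hochschild cohomology of $R$ vanishes in internal degree $2-s$. By Kadeishvili's criterion (see \cite{ST}), every dg algebra with cohomology $R$ is quasi-isomorphic to $R$. This is a known result; see \cite{HK}.

Second, the cohomology of the Koszul dual $B_R = \REnd_R(k)$ has a basis with one element in degree $s - D_s$ for each $s \geq 0$. It therefore vanishes in positive degrees, is $k$ in degree zero, and is finite dimensional in each degree. Using the standard truncations, we see that $\Dfd(B_R)$ is generated by any module with one dimensional cohomology.

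The category $\Dfd(R)$ is generated by $k$. Indeed, suppose the lowest cohomology of $M$ lies in degree $i$. Since $R^0 = k$ and $R^1 = 0$, a minimal semifree resolution provides a morphism $M \to k[-i]$ which is nonzero on cohomology, and one can induct on $\dim H^*(M)$. Thus we have an equivalence
\begin{equation} \label{eqn:koszul}
\RHom_R(k,-) : \Dfd(R) \xrightarrow{\ \simeq\ } \Perf(B_R).
\end{equation}
As $R \simeq R^*[-md]$, the image of $R$ has one dimensional cohomology. So \eqref{eqn:koszul} identifies $\Perf(R)$ with $\Dfd(B_R)$. The next lemma is a graded form of Eisenbud's periodicity for hypersurfaces \cite{Ei}.

\begin{lem} \label{lem:truncated}
The dg algebra $B_R$ satisfies \textup{(P2)}.
\end{lem}

\begin{proof}
Let $I = (x^{m+1}) \subset k[x]$. The only nonzero Tor groups of $R$ with itself over $k[x]$ are $R$ and $I/I^2$. This gives a triangle of bimodules $(I/I^2)[1] \to R \otimes_{k[x]} R \to R$, and hence for each $M \in \Dfd(R)$ a triangle
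$$M \otimes_R (I/I^2)[1] \to M \otimes_{k[x]} R \to M \to M \otimes_R (I/I^2)[2].$$
The free algebra $k[x]$ is smooth, so $M$ is perfect over it, and the second term is perfect over $R$. Thus the last arrow is invertible modulo $\Perf(R)$. The tensor square of $I/I^2$ over $R$ is free on a generator of even degree which commutes with $x$, so it is the bimodule $R[-2(m+1)d]$. Applying the triangle twice, we find
$$M \simeq M[4 - 2(m+1)d] \quad \text{in } \Dfd(R)/\Perf(R).$$
The shift is nonzero because $(m+1)d \geq 4$.
\end{proof}

\subsection{Wrapped Fukaya categories} \label{sect:fukaya}

Let $U \subset X$ be an inclusion of Liouville domains, each of which is Weinstein up to deformation. We assume $2c_1(X) = 0$, and we fix a grading and a background class on $X$, so that $\cW(X)$ is a $\bZ$-graded $k$-linear category. We define $\cW(U)$ using the restrictions of these data. When $U = D^*L$, we take the background class to restrict to $w_2(L)$. This is automatic for spheres of dimension at least three, and for $S^2$ it holds with the trivial background class.

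Both categories are generated by finitely many cocores \cite{CDGG,GPS}, so they are Morita equivalent to dg algebras. We use the following facts about them.
\begin{enumerate}
\item[(W1)] Up to deformation, $X$ is the total space of a Lefschetz fibration with Weinstein fiber \cite{GP}. The thimbles form a full exceptional collection in the category stopped at a fiber, which is therefore smooth and proper, and $\cW(X)$ is a quotient of this category by stop removal \cite{GPS}. In particular, $\cW(X)$ receives a homological epimorphism from a smooth and proper dg algebra.
\item[(W2)] The category $\cW(X)$ is smooth and Calabi-Yau. This is proved in \cite{Ga} for nondegenerate Liouville manifolds, and Weinstein manifolds are nondegenerate \cite{CDGG}.
\item[(W3)] The Viterbo functor $V : \Perf\cW(X) \to \Perf\cW(U)$ extends to a homological epimorphism on module categories \cite{Sy}.
\item[(W4)] For a closed connected manifold $L$, the category $\cW(D^*L)$ is Morita equivalent to the algebra $C_{-*}(\Omega L)$ of chains on the based loop space \cite{Ab11,Ab12}.
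\item[(W5)] Over $\bC$, the wrapped Fukaya category of the Milnor fiber of a simple singularity of dimension $n \geq 3$ is Morita equivalent to the $n$-Calabi-Yau completion $\Pi_n(Q)$ of the corresponding Dynkin quiver \cite{LU}.
\end{enumerate}

\begin{thm} \label{thm:viterbo}
If $\cW(U)$ is periodic at infinity, then $V$ is a localization, and the conclusions of Corollary \ref{cor:lifting} hold. This applies in each of the three cases of Summary Theorem \ref{sumthm:viterbo}.
\end{thm}

\begin{proof}
By (W1), (W2), and (W3), the first assertion follows from Corollaries \ref{cor:CY} and \ref{cor:lifting}. We check periodicity in the three cases.

In case (1), we have $H^*(L;k) \simeq R$ for some $m \geq 1$ and $d \geq 2$, so $C^*(L;k)$ is quasi-isomorphic to $R$. Since $L$ is simply connected, the Eilenberg--Moore theorem identifies $C_{-*}(\Omega L)$ with $\REnd_{C^*(L)}(k) \simeq B_R$ (see \cite{DGI}). So (P2) holds by (W4) and Lemma \ref{lem:truncated}.

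In case (2), we use (W5). The algebra $\Pi_n(Q)$ is concentrated in nonpositive degrees. By \cite{Am,Gu}, the quotient $\Perf(\Pi_n(Q))/\Dfd(\Pi_n(Q))$ is the higher cluster category $\D^b(kQ)/\tau^{-1}[n-2]$. Because $Q$ is Dynkin, every object of this category is a finite sum of indecomposables, of which there are finitely many up to isomorphism. The shift permutes them, so some power of it fixes every object. This is (P2).

In case (3), the closed-open map $SH^*(U) \to HH^*(\cW(U))$ sends $t$ to a central element, and the hypothesis is (P1).
\end{proof}

\begin{ex}
Let $L \subset X$ be a Lagrangian sphere of dimension $n \geq 2$. It is exact, so a neighborhood $D^*L$ becomes a Liouville subdomain after the Liouville form is changed by an exact form. The algebra $C_{-*}(\Omega L)$ is quasi-isomorphic to the free algebra $k[u]$ with $\deg u = 1-n$, and its Grothendieck group is $\bZ$, generated by the cotangent fiber. Thus $\Perf(k[u])$ is a Verdier quotient of $\Perf\cW(X)$ up to summands. If the image of $K_0(\Perf \cW(X))$ is $\ell\bZ$, then a sum of $j$ cotangent fibers extends to an object of $\Perf \cW(X)$ exactly when $j \in \ell\bZ$. We make no claim about the value of $\ell$.
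\end{ex}

\begin{ex}
Let $U$ be the complement of a smooth connected anticanonical divisor in a Fano manifold, with its standard brane data, and let $k = \bC$. Pomerleano \cite{Po} shows that the wrapped Floer cohomology groups of an affine log Calabi-Yau variety are finitely generated over $SH^0$, and that $SH^0$ is a filtered deformation of the Stanley--Reisner ring of the divisor. Here the latter is a polynomial ring in one variable, so $SH^0(U) = k[t]$. This is an instance of case (3) in which $t$ has degree zero.
\end{ex}

\subsection{Spherical objects and $\bP$-objects}

Let $Z$ be a smooth projective variety, and let $E \in \D^b(Z)$ satisfy
$$\Ext^*(E,E) \simeq R, \qquad E \otimes \omega_Z \simeq E,$$
with $R$ as in Section \ref{sect:truncated}. For $m = 1$ these are the spherical objects of \cite{ST}, and for $d = 2$ they are the $\bP^m$-objects of \cite{HT}. Since $\REnd(E)$ is quasi-isomorphic to $R$, we have a functor $\RHom(E,-) : \D^b(Z) \to \Dfd(R)$. Its kernel is the orthogonal $E^\perp$.

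\begin{thm} \label{thm:spherical}
The functor $\D^b(Z)/E^\perp \to \Dfd(R)$ is fully faithful, and it is essentially surjective up to direct summands.
\end{thm}

\begin{proof}
Choose a generator of $\D^b(Z)$, so that $\D^b(Z) \simeq \Perf(A)$ with $A$ smooth and proper, and put $B = B_R$. Composing with \eqref{eqn:koszul} and extending to all modules, we get a functor $V = - \otimes_A P : \D(A) \to \D(B)$ with $P$ perfect over $B$. Its right adjoint $\iota = \RHom_B(P,-)$ commutes with direct sums. By Theorem \ref{thm:main} and Lemma \ref{lem:truncated}, it suffices to show that $V$ is a crepant homological epimorphism.

For $F \in \D^b(Z)$, Serre duality says that composition
$$\Hom^{md-i}(F,E) \otimes \Hom^{i}(E,F) \to \Ext^{md}(E,E) \simeq k$$
is a perfect pairing. Since $R \simeq R^*[-md]$, this means that
$$\RHom(F,E) \to \RHom_R(\RHom(E,F),R)$$
is an isomorphism. Hence the unit $E \to \iota V E$ is an isomorphism. It follows that the counit $V\iota M \to M$ is an isomorphism for $M = VE$, and therefore for every $M \in \Dfd(B)$, because $VE$ generates that category.

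Let $\Theta(M)$ be the cone of the counit. We claim there is a constant $c$ such that $\Theta(M)$ has cohomology in degrees $\leq c$ whenever $M$ has cohomology in degrees $\leq 0$. The functor $\iota$ satisfies a bound of this kind because $P$ is perfect over $B$. For $V$, note that $A$ is a summand of a finite extension of shifts of $A^e$. So $Y \otimes_A P$ is a summand of an extension of the same shifts of $Y \otimes_k P$, and $P$ has cohomology bounded above. This proves the claim.

For every $j > 0$ the cone of $\tau_{\leq -j}B \to B$ is finite dimensional, so $\Theta(B) \simeq \Theta(\tau_{\leq -j}B)$ has cohomology in degrees $\leq c - j$. Thus $\Theta(B) = 0$. The counit is then an isomorphism on all of $\D(B)$, and $V$ is a homological epimorphism.

Finally, the map $\RHom_A(E,Y) \to \RHom_B(VE,VY)$ is an isomorphism for perfect $Y$ by the definition of $V$. Both sides commute with direct sums, so it is an isomorphism for all $Y$. Since $E \simeq \iota VE$ and $VE$ generates $\Dfd(B)$, the functor $V$ is crepant.
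\end{proof}

\end{document}
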